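# Karoubi completion is Cauchy completion in every dimension, including infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto and Johnson-Freyd sketched a proof that, for weak $n$-categories with $n$ finite, splitting condensation monads is the same as Cauchy completion. Complete proofs were available for $n\le 2$. We prove the statement for weak $n$-categories and $(\infty,n)$-categories for all $n$, and for $(\infty,\infty)$-categories, where their induction has no starting point. We also prove their conjecture that the walking condensation monad is a full subcategory of the walking condensation. The proofs reduce all coherence questions to ordinary categories built from a finite set with two marked elements.

## 1. Introduction

Following [GJF], a *condensation* $X\rightsquigarrow Y$ in an $n$-category consists of morphisms $f:X\to Y$ and $g:Y\to X$ together with a condensation $fg\rightsquigarrow \mathrm{id}_Y$ in $\mathrm{End}(Y)$. For $n=0$ a condensation is an identification, and for $n=\infty$ the recursion never ends. We call $Y$ a *condensate* of $X$.

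Condensations are functors out of an $n$-category $\spadesuit_n$. The endomorphism $e=gf$ is a *condensation monad*. This structure is given by a sequence of commuting cubes and is classified by an $n$-category $\clubsuit_n$. A condensation monad *splits* if it extends along the canonical functor $\iota_n:\clubsuit_n\to\spadesuit_n$.

The main theorem of [GJF], Theorem 4.2.2, compares two completions of $C$. The Karoubi completion $\mathrm{Kar}(C)$ universally splits condensation monads. The Cauchy completion $\mathrm{Cau}(C)$ is the category of tiny presheaves, that is, the closure of $C$ under absolute colimits.

### Previous results

* The equivalence $\mathrm{Kar}\simeq\mathrm{Cau}$ is classical for categories [BD]. For $(\infty,1)$-categories it is due to Lurie [Lu, §§5.1.4, 5.1.6].
* [GJF] treats weak $n$-categories with $n<\infty$. The authors describe their arguments as detailed sketches, resting on assumptions about higher colimits. They leave $(\infty,n)$-categories open. They also withdraw an earlier claim that $\iota_n$ is fully faithful and state it as Conjecture 2.2.2.
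* The best complete result I know is Kammermeier's [Ka], for locally idempotent complete bicategories. A related completion of $2$-categories is due to Douglas and Reutter [DR].
* Reutter and Zetto have announced work in progress on higher idempotent completion; see [GJF, Remark 1.0.1] and [Ze]. It may overlap with the finite-$n$ results below. I know of no announcement of the case $n=\infty$ or of Theorem B.

### New results

Let $1\le n\le\infty$, with $\infty-1=\infty$. Here "$n$-category" may mean weak $n$-category, $(\infty,n)$-category or $(\infty,\infty)$-category.

Call $C$ *local* if the restriction $\mathrm{Fun}(\spadesuit_n,C)\to\mathrm{Fun}(\clubsuit_n,C)$ is an equivalence of $n$-categories. Call $C$ *Karoubian* if it and all its iterated hom-categories are local; there is no condition in dimension $0$. Karoubian $n$-categories form a reflective subcategory $\mathcal K_n$ (Lemma 5.1). We define $\mathrm{Kar}$ to be the reflector, which is the universal property stated in [GJF, Theorem 2.3.11].

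**Theorem A.** *Let $1\le n\le\infty$. Let $C$ be an $n$-category with Karoubian hom-categories, regarded as enriched in $\mathcal K_{n-1}$.*

1. *A $\mathcal K_{n-1}$-valued presheaf on $C$ is tiny if and only if it is a condensate of a representable presheaf.*
2. *The following are equivalent: $C$ is Karoubian; every condensation monad in $C$ splits; $C$ is Cauchy complete.*
3. *$\mathrm{Kar}(C)\simeq\mathrm{Cau}(C)$ under $C$.*
4. *The restriction $\mathrm{Fun}(\spadesuit_n,C)\to\mathrm{Fun}(\clubsuit_n,C)$ is fully faithful. So the category of splittings of a condensation monad is empty or contractible.*

For finite $n$, part 2 and induction show that "Karoubian" means exactly "has all condensates" in the sense of [GJF]. For $n=\infty$, part 2 gives a fixed-point equation:
$$\mathcal K_\infty\simeq\{\text{Cauchy complete }\mathcal K_\infty\text{-enriched categories}\}.$$

**Theorem B** ([GJF, Conjecture 2.2.2]). *For $1\le n\le\infty$, the functor $\iota_n$ identifies $\clubsuit_n$ with the full subcategory of $\spadesuit_n$ on $X$.*

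Section 6 proves the linear version for finite $n$ and identifies the dualizable modules. Section 7 shows that presheaves must be valued in *Karoubian* $(n-1)$-categories, as they are in [Ka]. With values in all $(n-1)$-categories, as printed in [GJF], the statement is false.

The main new step is Lemma 4.2. It is a fully coherent replacement for the tensor product construction of [GJF, Proposition 2.3.9], and it uses no induction on dimension.

## 2. Enriched background

Write $\mathcal S$ for spaces and $\mathrm{Cat}_{(\infty,1)}$ for $\infty$-categories. A *base* is a presentable cartesian closed $\infty$-category, with internal hom $\mathrm{Fun}$. A *map of bases* preserves colimits and finite products. A *point* of an object is a map from the monoidal unit.

Let $\mathcal V$ be presentably symmetric monoidal, and let $\mathrm{Cat}(\mathcal V)$ be the $\infty$-category of small univalent $\mathcal V$-categories. An object $S$ of a presentable $\mathcal V$-module is *tiny* if the $\mathcal V$-valued functor $\mathrm{Hom}(S,-)$ preserves colimits and tensors by $\mathcal V$. We use the following known facts.

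**(F1)** [GH, Ha, RZ]. The category $\mathrm{Cat}(\mathcal V)$ is presentably symmetric monoidal, and it is a base if $\mathcal V$ is. Essentially surjective and fully faithful functors form a factorization system on it. In particular, over a base, $\mathrm{Fun}(Z,-)$ preserves fully faithful functors.

A cocontinuous symmetric monoidal functor $F:\mathcal V\to\mathcal V'$ induces a functor $F_*$ of the same kind, which applies $F$ to hom-objects. Its right adjoint applies the right adjoint of $F$. If $F$ is a localization, then $F_*$ is the localization onto the categories whose hom-objects lie in $\mathcal V'$.

**(F2)** [Hi1, Hi2, He, RZ]. The presheaves on $C$ form a presentable $\mathcal V$-module $\mathrm{Psh}(C)$, with pointwise colimits and tensors. The representables $h_c$ satisfy $\mathrm{Hom}(h_c,T)\simeq T(c)$ and generate under colimits and tensors. For a presentable $\mathcal V$-module $\mathcal M$, enriched functors $C\to\mathcal M$ are the same as cocontinuous $\mathcal V$-linear functors $\mathrm{Psh}(C)\to\mathcal M$. The functor $\mathrm{Psh}$ is symmetric monoidal.

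**(F3)** [RZ, Theorem A]. If a small full enriched subcategory $C\subset\mathcal M$ consists of tiny objects and generates $\mathcal M$ under colimits and tensors, then $\mathrm{Psh}(C)\simeq\mathcal M$.

Let $\mathrm{Cau}(C)\subset\mathrm{Psh}(C)$ consist of the tiny objects. It is small, because tiny objects are $\kappa$-compact whenever the unit of $\mathcal V$ is. We call $C$ *Cauchy complete* if $C\to\mathrm{Cau}(C)$ is an equivalence. A functor is a *Morita equivalence* if $\mathrm{Psh}$ inverts it. By (F2), Morita equivalences are stable under tensoring with any $\mathcal V$-category.

**Lemma 2.1.** *Let $C\to C'$ be a Morita equivalence. If $D$ is a presentable $\mathcal V$-module or is Cauchy complete, then $\mathrm{Map}(C',D)\simeq\mathrm{Map}(C,D)$. Moreover, $\mathrm{Cau}$ is the reflection onto Cauchy complete categories.*

*Proof.* The presentable case is (F2). If $D$ is Cauchy complete, then $\mathrm{Map}(C,D)$ is the space of cocontinuous linear functors $u:\mathrm{Psh}(C)\to\mathrm{Psh}(D)$ with every $u(h_c)$ tiny. The right adjoint of $u$ is given by $u^R(T)(c)=\mathrm{Hom}(uh_c,T)$. So the condition says that $u^R$ preserves colimits and tensors, and this depends only on the module $\mathrm{Psh}(C)$.

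Finally, $C\to\mathrm{Cau}(C)$ is a Morita equivalence by (F3). Hence $\mathrm{Cau}(C)$ is Cauchy complete and is the reflection of $C$. ∎

## 3. The walking condensation monad

### 3.1 Reduction to finite sets

A *bipointed* object of a base $\mathcal W$ is an object $A$ under $\partial=\{x\}\sqcup\{y\}$.

Let $\mathbb B$ be the category of finite sets with two distinct marked elements $x,y$. Its opposite is the familiar cartesian cube category. Put $\mathcal U=\mathrm{Fun}(\mathbb B,\mathcal S)$, and let $\mathbf A\in\mathcal U$ be the forgetful functor, with its two evident points.

For a bipointed $A\in\mathcal W$, consider
$$\mathbb B^{\mathrm{op}}\to\mathcal W,\qquad B\mapsto A^B\times_{A^\partial}1\simeq A^{B\setminus\partial}.$$
This functor preserves finite products. Its cocontinuous extension $\rho_A:\mathcal U\to\mathcal W$ does too, since products distribute over colimits on both sides. So $\rho_A$ is a map of bases with $\rho_A(\mathbf A)=A$. For any map of bases $F$ we have $F\rho_A\simeq\rho_{FA}$.

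Every diagram of functors $\mathbb B\to\mathrm{Set}$ can therefore be evaluated at any bipointed object $A$ of any base, by applying $\rho_A$. We call this *transfer*.

A *natural category* is a functor from $\mathbb B$ to strict ordinary categories whose object set is constant. Equivalently, it is a category enriched in $\mathrm{Fun}(\mathbb B,\mathrm{Set})$. Natural categories map to $\mathrm{Cat}(\mathcal U)$, and then by $(\rho_A)_*$ to $\mathrm{Cat}(\mathcal W)$. Both steps preserve finite products.

**Lemma 3.1.** *Suppose a cocone of natural categories is a colimit in $\mathrm{Cat}_{(\infty,1)}$ at every $B\in\mathbb B$. Then its transfer to any $A\in\mathcal W$ is a colimit in $\mathrm{Cat}(\mathcal W)$.*

*Proof.* By (F1) it suffices to treat $\mathrm{Cat}(\mathcal U)$. Evaluation at $B$ is a map of bases $\mathcal U\to\mathcal S$, so it induces a cocontinuous functor $\mathrm{Cat}(\mathcal U)\to\mathrm{Cat}_{(\infty,1)}$. These functors jointly detect full faithfulness.

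Evaluation at the initial object $\partial\in\mathbb B$ is $\mathrm{Map}_{\mathcal U}(1,-)$. It yields the underlying $\infty$-category, so it detects essential surjectivity. The evaluations are therefore jointly conservative, which proves the lemma. ∎

To check the hypothesis we use a standard fact. The free $\infty$-category functor on graphs in $\mathcal S$ preserves colimits, and it sends a graph in sets to its ordinary path category.

### 3.2 The category $\spadesuit(A)$

Let $[1](A)$ be the $\mathcal W$-category freely generated by objects $0,1$ and a hom-object $A$ from $0$ to $1$. Let $G$ be the free category on $f:X\rightleftarrows Y:g$. Define
$$\spadesuit(A)=G\sqcup_{[1](\partial)}[1](A),\qquad x\mapsto fg,\quad y\mapsto\mathrm{id}_Y.$$
This is a bipointed object of $\mathrm{Cat}(\mathcal W)$, with marked points $X,Y$. A functor out of it is a pair $f,g$ together with a bipointed map $A\to(\mathrm{End}(Y),fg,\mathrm{id}_Y)$.

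For $A\in\mathbb B$, let $J(A)$ be the James construction: the monoid of words in $A$, modulo deleting the letter $y$. Let $I(A)\subset J(A)$ consist of the words containing $x$. Let $j:A\to J(A)$ send a letter to the corresponding word, so that $j(y)$ is the unit. These are functorial on $\mathbb B$, so transfer defines them for every $A$.

**Lemma 3.2.** *For any bipointed $A\in\mathcal W$, write $J=J(A)$. The hom-objects of $\spadesuit(A)$ are*
$$\mathrm{End}(Y)=J,\quad \mathrm{Hom}(X,Y)=Jf,\quad \mathrm{Hom}(Y,X)=gJ,\quad \mathrm{End}(X)=1\sqcup gJf.$$
*Here $Jf$, $gJ$ and $gJf$ are copies of $J$, and $fg=x$. The composition map from the bar construction,*
$$\mathrm{Hom}(X,Y)\otimes_{\mathrm{End}(X)}\mathrm{Hom}(Y,X)\to\mathrm{End}(Y),$$
*is the map $I(A)\to J(A)$.*

*Proof.* For $A\in\mathbb B$, the pushout freely adds to $G$ one loop at $Y$ for each element of $A\setminus\partial$. This free category has the displayed hom-sets, and these define a natural category. Now apply Lemma 3.1.

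For the second claim, again let $A\in\mathbb B$, and let $J_0$ be the set of words in $A\setminus\partial$. The monoid $\mathrm{End}(X)$ is free on $gJ_0f$, and $Jf$ is the free right $\mathrm{End}(X)$-set on $J_0f$. So the bar construction is equivalent to the set $J_0\times J$. Composition sends $(w_0,w)$ to $w_0xw$, which is a bijection onto $I(A)$. This proves the claim in $\mathcal U$, and $\rho_A$ preserves bar constructions. ∎

### 3.3 The category $\clubsuit(A)$

Let $\Delta_{\mathrm{inj}}$ be the category of nonempty finite linear orders and monotone injections. For $M\in\Delta_{\mathrm{inj}}$, define a natural category $O_M$ with object set $M$ by
$$O_M(i,k)=A^{\{l\in M\,:\,i<l<k\}}\quad\text{for }i<k.$$
Its only other morphisms are identities. Composition concatenates tuples, inserting $x$ at the intermediate object. An injection $M\to M'$ acts by inserting $y$ in the new positions. This is the Boardman–Vogt–Cordier resolution of $M$, with $A$ in place of the interval. Define
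$$\clubsuit(A)=\operatorname*{colim}_{M\in\Delta_{\mathrm{inj}}}O_M(A).$$
There is a cocone $O_M\to\spadesuit(A)$ sending every object to $X$ and a tuple $(a_1,\dots,a_r)$ to $g\,a_r\cdots a_1f$. It induces a functor $\iota:\clubsuit(A)\to\spadesuit(A)$.

This colimit is the presentation by cubes in [GJF, Definition 2.2.1]. To see this, filter it by the size of $M$. After the object $X$, one successively attaches $O_{[k+1]}$, for $k\geq0$, along the colimit of its proper faces. For $A\in\mathbb B$, the graphs in the proof below show that this step freely adds the arrows $(A\setminus\partial)^k$ from $0$ to $k+1$. By Lemma 3.1, for general $A$ the step attaches $[1](A^k)$ along $[1](\partial A^k)$. Here $\partial A^k$ is the union of the faces on which some coordinate is $x$ or $y$.

So a functor out of $\clubsuit(A)$ consists of an object $X$ and cubes $c_k:A^k\to\mathrm{End}(X)$, with $c_0=e$, whose boundaries are coherently prescribed:

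* on the face $a_i=y$, the cube $c_k$ is $c_{k-1}$;
* on the face $a_i=x$, it is the composite $c_{k-i}\circ c_{i-1}$.

When $A$ is the arrow $x\to y$, these are the "associcubes" of [GJF]. When $A=\spadesuit_{n-1}$, they are the condensation cubes from $e^{k+1}$ to $e$.

**Theorem 3.3.** *For every bipointed object $A$ of every base, $\iota$ identifies $\clubsuit(A)$ with the full subcategory of $\spadesuit(A)$ on $X$.*

*Proof.* By Lemmas 3.1 and 3.2 we may assume $A\in\mathbb B$. Then $O_M$ is the free category on the graph with vertex set $M$ whose edges are the tuples containing no $x$. Since $y\ne x$, injections $M\to M'$ send edges to edges.

The *support* of an edge consists of its two endpoints and the positions of its entries other than $y$. Each edge comes from a unique edge of full support, along a unique injection. So, as functors of $M$, the vertex and edge sets are
$$\Delta_{\mathrm{inj}}([0],M)\qquad\text{and}\qquad\coprod_{k\ge0}\ \coprod_{(A\setminus\partial)^k}\Delta_{\mathrm{inj}}([k+1],M).$$
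The colimit in $\mathcal S$ of a corepresentable functor is a point. Hence the colimit graph has one vertex and edge set $J_0$. The functor $\iota$ sends these edges bijectively to the free generators $gJ_0f$ of $\mathrm{End}(X)$. ∎

## 4. The lifting lemma

We first need a fact about $\infty$-categories. See [HRS] for a general study of pushouts along fully faithful functors.

**Lemma 4.1.** *If $C_0\subset C$ and $D_0\subset D$ are full subcategories, then*
$$\Pi=(C\times D_0)\sqcup_{C_0\times D_0}(C_0\times D)\longrightarrow C\times D$$
*is fully faithful.*

*Proof.* Fix $(c,d)\in C\times D_0$. Let $h$ be the restriction to $\Pi$ of the presheaf $C(-,c)\times D(-,d)$. For any presheaf $T$ on $\Pi$,
$$\mathrm{Map}(h,T)\simeq\mathrm{Map}_{C\times D_0}(h,T)\times_{\mathrm{Map}_{C_0\times D_0}(h,T)}\mathrm{Map}_{C_0\times D}(h,T).$$
Since $d\in D_0$, the restriction of $h$ to $C_0\times D$ is left Kan extended from $C_0\times D_0$. The pullback therefore reduces to its first factor, which is $T(c,d)$.

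So $h$ is represented by $(c,d)\in\Pi$, with the identity as universal element. This is full faithfulness on maps into $(c,d)$. The case $(c,d)\in C_0\times D$ is symmetric, and the two cases cover all objects of $\Pi$. ∎

We now apply $I$ and $J$ one level up, in the base $\mathrm{Cat}(\mathcal W)$.

**Lemma 4.2.** *Let $A$ be a bipointed object of a base $\mathcal W$, and put $P=\spadesuit(A)$. There is a commutative square in $\mathrm{Cat}(\mathcal W)$:*
$$\begin{array}{ccc}\clubsuit(A)&\longrightarrow&I(P)\\ {\scriptstyle\iota}\downarrow&&\downarrow\\ P&\xrightarrow{\ j\ }&J(P).\end{array}$$

*Proof.* The map of bases $(\rho_A)_*$ preserves all the constructions in the statement. So we may take $\mathcal W=\mathcal U$ and $A=\mathbf A$. Then $P$ is a natural category. The formulas in Steps 2–4 define strict functors of natural categories.

**Step 1: reduction to two lifts.** For any bipointed object $P$, make $P^M$ a functor of $M\in\Delta_{\mathrm{inj}}$ by inserting $y$ in the new positions. Let $\bigvee_MP$ be the wedge at $y$ of $M$ copies of $P$. Let
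$$\Phi_M(P)=\operatorname*{colim}_{\emptyset\ne N\subset M}\ \{x\}^N\times P^{M\setminus N}$$
be the fat wedge at $x$.

To make $\Phi_M$ functorial in $M$, use the category $\mathcal E$ of pairs $(M,N)$ with $\emptyset\neq N\subset M$. A morphism $(M,N)\to(M',N')$ is a monotone injection $\theta$ with $N'\subset\theta N$. The projection $\mathcal E\to\Delta_{\mathrm{inj}}$ is a cocartesian fibration, so left Kan extension along it computes the displayed colimits.

For $P\in\mathbb B$, the wedge is the set of tuples with at most one entry other than $y$. The fat wedge is the set of tuples with some entry $x$. Reading tuples as words and transferring, we obtain for every $P$ a commutative diagram, natural in $M$:
$$\begin{array}{ccccc}\bigvee_MP&\longrightarrow&P^M&\longleftarrow&\Phi_M(P)\\ {\scriptstyle\text{fold}}\downarrow&&\downarrow&&\downarrow\\ P&\xrightarrow{\ j\ }&J(P)&\longleftarrow&I(P).\end{array}$$

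Return to $P=\spadesuit(A)$, with marked points $X,Y$. It suffices to construct a natural map $\tau_M:O_M\to P^M$ together with

* (a) a natural lift to $\bigvee_MP$ whose fold is the cocone defining $\iota$;
* (b) a natural lift to $\Phi_M(P)$.

Taking the colimit over $M$ then gives the square.

**Step 2: unrolling $P$.** Let $R=O_{[2]}$. It has objects $0,1,2$ and unique arrows $0\to1\to2$, whose composite is $x\in A=R(0,2)$. Define $\pi:R\to P$ by
$$0,2\mapsto Y,\qquad 1\mapsto X,\qquad (0\to1)\mapsto g,\qquad (1\to2)\mapsto f,\qquad a\mapsto a.$$
The advantage of $R$ is that $\{1\}\to R$ is fully faithful, whereas $\{X\}\to P$ is not.

For $\theta:M\to M'$, define $\theta_*:R^M\to R^{M'}$ as follows. Its coordinate at $\theta(m)$ is the $m$-th projection. Its coordinate at $t\notin\theta M$ is the composite
$$R^M\xrightarrow{\ \chi_t\ }[1]\xrightarrow{\ y\ }R.$$
The second functor picks out the arrow $y:0\to2$. The first is the monotone function given on objects by
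$$\chi_t(r)=1\iff r_m\ne0\text{ for some }m\text{ with }\theta(m)>t.$$

An inserted coordinate is nonzero only when some original coordinate to its right is nonzero. So inserted coordinates never affect the test $\chi$ for a later insertion. It follows that $(\theta'\theta)_*=\theta'_*\theta_*$. Since $\pi(y)=\mathrm{id}_Y$, the functors $\pi^M:R^M\to P^M$ are natural in $M$.

Let $Q_M\subset R^M$ be the full subcategory of objects having some coordinate equal to $1$. These subcategories are preserved by the functors $\theta_*$.

**Step 3: the map $\tau$ and lift (a).** For $i\in M$ put
$$s_i=(2,\dots,2,1,0,\dots,0)\in Q_M,$$
with the $1$ in position $i$. For $i<k$, a morphism $s_i\to s_k$ is exactly a choice of an element of $A$ for each $l$ with $i<l<k$. Composing through $s_l$ puts $x$ in position $l$. So $i\mapsto s_i$ defines a functor $\sigma_M:O_M\to Q_M$.

We have $\theta_*s_i=s_{\theta i}$. On morphisms $s_i\to s_k$, the functor $\theta_*$ inserts $y$ at the new positions between $\theta i$ and $\theta k$. Thus $\sigma_M$ is natural in $M$. Put $\tau_M=\pi^M\sigma_M$.

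The functor $\tau_M$ sends $i$ to the object with $X$ in position $i$ and $Y$ elsewhere. It sends $(a_l):i\to k$ to the morphism with $f$ in position $i$, $a_l$ in each intermediate position $l$, $g$ in position $k$, and identities elsewhere.

At each object of $\mathbb B$, the category $P$ is free on a graph. So Lemma 3.1 shows that $\bigvee_MP$ is the strict wedge. Label its summands by superscripts, and set
$$i\mapsto X^{(i)},\qquad (a_{l_1},\dots,a_{l_r})\mapsto g^{(k)}\,a_{l_r}^{(l_r)}\cdots a_{l_1}^{(l_1)}\,f^{(i)}.$$
This is a functor because $f^{(l)}g^{(l)}=x^{(l)}$. It is natural in $M$ because $y^{(l)}=\mathrm{id}_Y$. It lifts $\tau_M$, and its fold is the cocone defining $\iota$. This gives (a).

**Step 4: lift (b).** The subcategories $\{1\}^N\times R^{M\setminus N}\subset Q_M$ form a diagram on $\mathcal E$. The functor $\pi^M$ maps them to $\{X\}^N\times P^{M\setminus N}$. Left Kan extension gives a square, natural in $M$:
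$$\begin{array}{ccc}\operatorname*{colim}_{\emptyset\neq N\subset M}\{1\}^N\times R^{M\setminus N}&\longrightarrow&\Phi_M(P)\\ \downarrow&&\downarrow\\ Q_M&\xrightarrow{\ \pi^M\ }&P^M.\end{array}$$

We claim that the left map is an equivalence. By Lemma 3.1 we may check this at each object of $\mathbb B$. There, its composite with $Q_M\subset R^M$ is the iterated pushout-product of $\{1\}\to R$. This composite is fully faithful by Lemma 4.1 and induction, and its essential image is $Q_M$. This proves the claim.

So $\pi^M|_{Q_M}$ lifts naturally to $\Phi_M(P)$. Precomposing with $\sigma_M$ gives (b). ∎

## 5. Proofs of Theorems A and B

### 5.1 The setting

We work in either of two settings.

**Finite $n$.** Let $\mathcal W_0$ be a base with the following property:

$(*)$ Every point of a colimit comes, up to homotopy, from a point of one of the terms.

Put $\mathcal W_n=\mathrm{Cat}(\mathcal W_{n-1})$, $\spadesuit_0=1$ and $\spadesuit_n=\spadesuit(\spadesuit_{n-1})$. Taking $\mathcal W_0=\mathrm{Set}$ gives weak $n$-categories, and taking $\mathcal W_0=\mathcal S$ gives $(\infty,n)$-categories [GH].

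**Infinite $n$.** Let $\mathcal W_\infty$ be a base with an equivalence $\mathcal W_\infty\simeq\mathrm{Cat}(\mathcal W_\infty)$. The main example is the $\infty$-category of $(\infty,\infty)$-categories [Go, Theorem A]. Then $\spadesuit(-)$ is an endofunctor of bipointed objects. It preserves sequential colimits, because $[1](-)$ does. Put
$$\spadesuit_\infty=\operatorname{colim}\big(\partial\to\spadesuit(\partial)\to\spadesuit(\spadesuit(\partial))\to\cdots\big).$$
In the main example this is freely generated by two cells in each dimension, as in [GJF, Remark 2.1.4]. We have $\spadesuit_\infty\simeq\spadesuit(\spadesuit_\infty)$. By Adámek's theorem [Go, Theorem B], $\spadesuit_\infty$ is the initial algebra of $\spadesuit(-)$.

In both settings put $\clubsuit_n=\clubsuit(\spadesuit_{n-1})$. **Theorem B is Theorem 3.3 for $A=\spadesuit_{n-1}$.**

For points $a,b$ of $Z\in\mathcal W_n$, a condensation $a\rightsquigarrow b$ is a bipointed map $\spadesuit_n\to(Z,a,b)$. All maps in $\mathcal W_n$ preserve condensations.

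Every base of the form $\mathrm{Cat}(\mathcal W)$ satisfies $(*)$. Indeed, a colimit cocone factors through the full subcategory on the objects coming from the terms, so the identity of the colimit does too.

### 5.2 Karoubian categories

Call a full subcategory of a base *good* if it is an accessible localization whose reflector preserves finite products. Equivalently, it is an accessible localization closed under every $\mathrm{Fun}(Z,-)$. Good subcategories are bases, and they are closed under small intersections. By (F1), if $\mathcal V\subset\mathcal W$ is good, then so is $\mathrm{Cat}(\mathcal V)\subset\mathrm{Cat}(\mathcal W)$.

**Lemma 5.1.** *The subcategory $\mathcal K_n\subset\mathcal W_n$ is good. For $n\geq1$, its reflector $\mathrm{Kar}$ inverts $\iota_n$.*

*Proof.* Let $\mathcal L_n$ consist of the local $n$-categories. It is the localization at the maps $Z\times\iota_n$, for $Z$ in a set generating $\mathcal W_n$ under colimits. It is closed under every $\mathrm{Fun}(Z,-)$, so it is good.

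For finite $n$, use $\mathcal K_0=\mathcal W_0$ and $\mathcal K_n=\mathcal L_n\cap\mathrm{Cat}(\mathcal K_{n-1})$. For $n=\infty$, use
$$\mathcal K_\infty=\mathcal L_\infty\cap\mathrm{Cat}(\mathcal L_\infty)\cap\mathrm{Cat}(\mathrm{Cat}(\mathcal L_\infty))\cap\cdots.$$
The last assertion follows from $\mathcal K_n\subset\mathcal L_n$. ∎

Note that $\mathcal K_n=\mathcal L_n\cap\mathrm{Cat}(\mathcal K_{n-1})$ also holds for $n=\infty$.

**Lemma 5.2.** *If $a\rightsquigarrow b$ and $b\rightsquigarrow c$, then $a\rightsquigarrow c$.*

*Proof.* Let $A\vee A'$ be obtained by gluing $y\in A$ to $x\in A'$, bipointed by the two remaining marked points. We need a bipointed map $\spadesuit_n\to\spadesuit_n\vee\spadesuit_n$.

There is a bipointed map
$$\spadesuit(A\vee A')\to\spadesuit(A)\vee\spadesuit(A').$$
It is given by the morphisms $f'f$ and $gg'$, the map $a\mapsto f'ag'$ on $A$, and the given map on $A'$. The last two agree at the glued point, where both take the value $f'g'$.

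For finite $n$, induct from $\spadesuit_0=1$. For $n=\infty$, this map makes $\spadesuit_\infty\vee\spadesuit_\infty$ an algebra for $\spadesuit(-)$. It therefore receives a map from the initial algebra. ∎

**Lemma 5.3.** *Every point of a colimit in $\mathcal K_n$ is a condensate of a point coming from one of the terms.*

*Proof.* Such a colimit is $\mathrm{Kar}(Z)$, where $Z$ is the colimit in $\mathcal W_n$. By $(*)$, it suffices to show that every point of $\mathrm{Kar}(Z)$ is a condensate of a point coming from $Z$. This is trivial for $n=0$.

For $n\ge1$, let $D\subset\mathrm{Kar}(Z)$ be the full subcategory of such condensates. Its hom-categories are Karoubian. The functor $\mathrm{Fun}(\spadesuit_n,D)\to\mathrm{Fun}(\clubsuit_n,D)$ is the restriction of an equivalence to full subcategories, so it is fully faithful. It is essentially surjective because $D$ is closed under condensates, by Lemma 5.2.

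Thus $D$ is Karoubian. By the universal property, the identity of $\mathrm{Kar}(Z)$ factors through $D$. ∎

### 5.3 Condensates are absolute

Let $n\geq 1$. Let $F:\mathcal K_{n-1}\to\mathcal V$ be a cocontinuous symmetric monoidal functor to a presentably symmetric monoidal $\infty$-category, with right adjoint $U$. We also write $F$ for $F\circ\mathrm{Kar}:\mathcal W_{n-1}\to\mathcal V$. Condensations in a $\mathcal V$-category $C$ mean condensations in $U_*C$. Theorem A needs only the case $\mathcal V=\mathcal K_{n-1}$.

**Proposition 5.4.** *The functor $F_*\iota_n$ is a Morita equivalence of $\mathcal V$-categories.*

*Proof.* Put $P=\spadesuit_{n-1}$. We first show that the unit of $FJ(P)$ lifts to $FI(P)$.

If $n=1$, then $P=1$. The word $x$ is a point of $I(P)$, and its image $j(x)\simeq j(y)$ is the unit.

If $2\le n\le\infty$, then $P=\spadesuit(\spadesuit_{n-2})$, and $F$ inverts $\iota_{n-1}$ by Lemma 5.1. Applying $F$ to the square in Lemma 4.2 shows that $Fj:FP\to FJ(P)$ factors through $FI(P)$. Evaluating at the marked point $y$ of $P$ gives the lift.

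Now let $D=F_*\spadesuit(P)$. In $\mathrm{Psh}(D)$, consider the bar construction with its composition map,
$$T=D(X,Y)\otimes_{D(X,X)}h_X\longrightarrow h_Y.$$
By Lemma 3.2, its value at $Y$ is $FI(P)\to FJ(P)$. By the Yoneda lemma, the lift of the unit gives a section $h_Y\to T$. Hence $h_Y$ is a retract of $T$. So $h_X$ generates $\mathrm{Psh}(D)$ under colimits and tensors.

By (F3), the inclusion of the full subcategory on $X$ is a Morita equivalence. By Theorem B, this inclusion is $F_*\iota_n$. ∎

**Corollary 5.5.** *Let $C$ be a $\mathcal V$-category.*

* (a) *If $C$ is Cauchy complete, then $U_*C$ is local.*
* (b) *If every condensation monad in $C$ splits, then condensates of representable presheaves are representable.*
* (c) *Condensates of tiny presheaves are tiny.*

*Proof.* For every $Z\in\mathcal W_n$, the functor $F_*(Z\times\iota_n)=F_*Z\otimes F_*\iota_n$ is a Morita equivalence. So (a) follows from Lemma 2.1.

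The same lemma shows that splittings in $\mathrm{Psh}(C)$ are unique. A condensation $h_c\rightsquigarrow S$ restricts to a condensation monad in the full subcategory $C$. If this splits in $C$, uniqueness shows that $S$ lies in $C$. This proves (b).

For (c), use the same argument with the full subcategory $\mathrm{Cau}(C)$. Condensation monads split there by (a). ∎

### 5.4 Proof of Theorem A

**Part 1.** Condensates of representables are tiny by Corollary 5.5(c). The converse follows the idea in [GJF].

Let $S$ be tiny. Let $\mathcal T$ be the class of presheaves $T$ such that every point of $\mathrm{Hom}(S,T)$ is a condensate of some composite $S\to h_c\to T$.

* The class $\mathcal T$ contains the representables, by the identity condensation.
* It is closed under tensors. Indeed, $\mathrm{Hom}(S,v\otimes T)\simeq v\times\mathrm{Hom}(S,T)$. A point $(a,u)$ of this product is the composite $S\xrightarrow{u}T\xrightarrow{a\otimes T}v\otimes T$, and postcomposition preserves condensations.
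* It is closed under colimits. Indeed, $\mathrm{Hom}(S,\operatorname{colim}T_i)\simeq\operatorname{colim}\mathrm{Hom}(S,T_i)$ in $\mathcal K_{n-1}$, so Lemmas 5.3 and 5.2 apply.

Hence $\mathcal T$ contains every presheaf, including $S$. So there are $g:S\to h_c$ and $f:h_c\to S$ with $fg\rightsquigarrow\mathrm{id}_S$. Since $\spadesuit_n=\spadesuit(\spadesuit_{n-1})$, these data form a condensation $h_c\rightsquigarrow S$.

**Part 2.** If $C$ is Karoubian, then condensation monads split by definition. If they split, then $C$ is Cauchy complete by part 1 and Corollary 5.5(b). If $C$ is Cauchy complete, then it is local by Corollary 5.5(a), and hence Karoubian.

**Part 3.** By part 2 and Lemma 2.1, $\mathrm{Kar}$ and $\mathrm{Cau}$ are reflections onto the same full subcategory of $\mathrm{Cat}(\mathcal K_{n-1})$.

**Part 4.** By part 3, $C$ is a full subcategory of $\mathrm{Kar}(C)$. So the functor in question is the restriction of the equivalence $\mathrm{Fun}(\spadesuit_n,\mathrm{Kar}\,C)\simeq\mathrm{Fun}(\clubsuit_n,\mathrm{Kar}\,C)$ to full subcategories. ∎

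## 6. Linear categories and dualizable modules

Let $\mathcal V_0$ be the category of modules over a commutative ring, or of connective modules over a connective $E_\infty$-ring. Let $\mathcal V_n$ be the $\infty$-category of Cauchy complete $\mathcal V_{n-1}$-categories. The next theorem proves the additive statement sketched in [GJF, §4.3] and extends it to $(\infty,n)$-categories.

**Theorem C.** *For $1\le n<\infty$, the category $\mathcal V_n$ is presentably symmetric monoidal. A presheaf on a $\mathcal V_{n-1}$-category is tiny if and only if it is a condensate of a finite direct sum of representables.*

*Proof.* Take $\mathcal W_0=\mathcal S$. We prove the theorem by induction, together with two further statements.

* (i) The category $\mathcal V_n$ is semiadditive, and it receives a cocontinuous symmetric monoidal functor from $\mathcal K_n$.
* (ii) Every point of a colimit in $\mathcal V_n$ is a condensate of a finite sum of points coming from the terms. Every point of $v\otimes w$ is a condensate of a finite sum of pure tensors.

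For $n=0$, statement (i) is clear and (ii) is checked on $\pi_0$. Assume both for $n-1$.

*Tiny presheaves.* Finite sums of tiny presheaves are tiny, by semiadditivity. Their condensates are tiny by Corollary 5.5(c).

For the converse, repeat the proof of Theorem A(1), using composites $S\to h_{c_1}\oplus\dots\oplus h_{c_k}\to T$. Such composites are closed under finite sums. So are their condensates, because addition $v\times v\to v$ is a morphism of $\mathcal V_{n-1}$ and thus preserves condensations. Now (ii) and Lemma 5.2 show that $\mathcal T$ is closed under colimits and tensors, and the conclusion follows as before.

*Presentability.* By Corollary 5.5, a category $C$ is now Cauchy complete exactly when its condensation monads split and its representables are closed under finite sums. Let $E_k$ be the free $\mathcal V_{n-1}$-category on $k$ objects. Cauchy completeness is then equivalent to being local for three Morita equivalences: $F_*\iota_n$, $E_0\to\mathrm{Cau}(E_0)$ and $E_2\to\mathrm{Cau}(E_2)$. Indeed, Lemma 2.1 gives necessity, and extensions along these maps supply splittings, a zero object and binary sums.

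So $\mathcal V_n$ is an accessible localization of $\mathrm{Cat}(\mathcal V_{n-1})$. It inverts exactly the Morita equivalences, which are stable under tensor product. The localization is therefore symmetric monoidal.

*Statement (i).* The functor $\mathrm{Cau}\circ F_*$ on $\mathrm{Cat}(\mathcal K_{n-1})$ inverts the images of all the maps $Z\times\iota_n$. So it descends to a cocontinuous symmetric monoidal functor $\mathcal K_n\to\mathcal V_n$.

The initial object $\mathrm{Cau}(\emptyset)$ is terminal. Also $\mathrm{Psh}(C\sqcup D)\simeq\mathrm{Psh}(C)\times\mathrm{Psh}(D)$. Since $\mathcal V_{n-1}$ is semiadditive, a pair of presheaves is tiny exactly when both entries are. Hence $\mathrm{Cau}(C\sqcup D)\simeq\mathrm{Cau}(C)\times\mathrm{Cau}(D)$, and $\mathcal V_n$ is semiadditive. The resulting addition of points is the direct sum of objects.

*Statement (ii).* Colimits and tensor products in $\mathcal V_n$ are the Cauchy completions of those in $\mathrm{Cat}(\mathcal V_{n-1})$. Before completion, every object comes from a term of the diagram or is a pure tensor, respectively. So (ii) follows from the description of tiny presheaves. ∎

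**Corollary D.** *Let $n\le\infty$ and let $R$ be a Karoubian symmetric monoidal $n$-category. The dualizable objects of $\mathrm{Mod}_R(\mathcal K_n)$ are exactly the condensates of $R$, and they form $\mathrm{Kar}(\mathrm BR)$.*

*If $n<\infty$ and $R$ is a commutative algebra in $\mathcal V_n$, the dualizable objects of $\mathrm{Mod}_R(\mathcal V_n)$ are exactly the condensates of the modules $R^{\oplus k}$.*

*Proof.* In both cases $\mathrm{Mod}_R=\mathrm{Psh}(\mathrm BR)$. By Theorems A and C, it suffices to show that a module $M$ is tiny if and only if it is dualizable.

If $M$ is dualizable, then $\mathrm{Hom}_R(M,-)\simeq M^\vee\otimes_R-$ preserves colimits and tensors. Conversely, suppose $M$ is tiny. The map
$$\mathrm{Hom}_R(M,R)\otimes_RN\to\mathrm{Hom}_R(M,N)$$
is then an equivalence for free modules $N=R\otimes v$. Both sides preserve colimits in $N$, so it is an equivalence for all $N$. Hence $M$ is dualizable. ∎

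## 7. Two remarks

**The infinite theory extends the finite one.** For $\mathcal W_0=\mathcal S$ and $\mathcal W_\infty=\mathrm{Cat}_{(\infty,\infty)}$, we have $\mathcal K_\infty\cap\mathcal W_n=\mathcal K_n$.

To see this, let $\lambda_n:\mathcal W_\infty\to\mathcal W_n$ be the product-preserving reflection, so that $\lambda_n=(\lambda_{n-1})_*$. The functor $\lambda_0$ sends $[1](\partial)\to G$ to an equivalence of circles. Hence $\lambda_0\spadesuit(A)$ is the unreduced suspension of $\lambda_0A$. So the space $\lambda_0\spadesuit_\infty$ is its own suspension and is contractible.

By induction, $\lambda_n\iota_\infty\simeq\iota_n$ for $n\ge1$. Also $\lambda_0\clubsuit_\infty\simeq\lambda_0\clubsuit_1$ is the classifying space of an idempotent, which is contractible. So every space is local in $\mathcal W_\infty$, and the two notions of locality agree on $\mathcal W_n$. The claim follows by applying this to all iterated hom-categories.

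**The presheaves must have Karoubian values.** Apply Theorem A with $n=1$ and with $\mathcal W_0$ the base of all ordinary categories. It says that a category-valued presheaf on a bicategory is tiny exactly when it is a retract of a representable, meaning $fg\simeq\mathrm{id}$.

Now consider the bicategory $\mathrm{Alg}$ of finite-dimensional complex algebras and bimodules. Its full subcategory on $\mathbb C$ is $\mathrm B\mathrm{Vec}$. The algebra $Y=\mathbb C\times\mathbb C$ is a $2$-condensate of $\mathbb C$, because $Y$ is a bimodule summand of $Y\otimes Y$. By uniqueness of splittings, $Y$ lies in the full subcategory $\mathrm{Kar}(\mathrm B\mathrm{Vec})\subset\mathrm{Kar}(\mathrm{Alg})$.

However, $Y$ is not a retract of $\mathbb C$. Let $p_1,p_2$ be its minimal idempotents. For a bimodule of the form $Z=M\otimes_{\mathbb C}N$, the matrix $(\dim p_iZp_k)$ has rank at most $1$. For $Z=Y$ it has rank $2$.

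So [GJF, Theorem 4.2.2] fails for $n=2$ if presheaves take values in all categories.
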